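# The Space-Time Trade-off of Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Interaction Abstract Machine (IAM) evaluates λ-terms without environments, recomputing information that other machines store. We determine how much time this costs for a given amount of space. With a token of size $O(KS)$, where $K\ge\log^2T$, the IAM can perform $T\ge S$ steps of a computation on $S$ bits in time $T^{O(1+\log S/\log K)}$. Our main result is a matching lower bound on the exponent, for the problem of following $T$ pointers in a table. It is unconditional and holds for all untyped λ-terms. In particular, on this problem no program combines time polynomial in $T$ with a token of size $S^{1+o(1)}$, in a range of parameters where both environment machines and reversible Turing machines achieve the corresponding bounds.

## 1 Introduction

An evaluator for the λ-calculus has to find the argument that each variable stands for. It can record the argument when it meets the β-redex, or search for it when the variable is needed. The first choice spends space and the second spends time. This paper is about the rate of exchange between the two.

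**Environments and Tokens.** Krivine's machine (KAM) [Kri07] records arguments in environments. The Interaction Abstract Machine of Mackie [Mac95] and Danos and Regnier [DR99], which comes from Girard's Geometry of Interaction (GoI) [Gir89], searches for them by moving a *token* over the code. Accattoli, Dal Lago, and Vanoni [ADV20] recast it directly on λ-terms, as the λIAM. Their paper ends by proposing to study the space-time trade-off between this machine and environment machines.

**Programs and Problems.** The same authors later showed that the λIAM is exponentially slower than the KAM on some terms [ADV21a], and that it uses space badly on the usual encoding of Turing machines [ADV21b]. These results concern particular programs. They leave open what the machine can do on a given *problem*, when the program is written to suit it. The invariance thesis [SvE88] sets the natural target: a polynomial overhead in time together with a linear overhead in space.

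**The Trade-off.** We answer this question for a basic sequential task. The input is a table $f:\{0,1\}^S\to\{0,1\}^S$, and the goal is to apply $f$ to an initial word $T$ times. For $S\le T\le 2^{S^{1/8}}$ and $K\ge\log^2T$, the best time achievable by a λ-term whose token stays within size $KS$ is

$$T^{\,\Theta\left(1+\frac{\log S}{\log K}\right)}.$$

For example, let $T$ be polynomial in $S$. A token of size $S^{1+\varepsilon}$, with $0<\varepsilon\le1$, gives time $T^{\Theta(1/\varepsilon)}$. A token of size $S\log^2T$ gives time $T^{\Theta(\log S/\log\log S)}$. Thus the target can be approached, but it cannot be reached.

**The Lower Bound.** This is the main contribution. The program may use higher types and self-application, may have any size, and may depend arbitrarily on $S$ and $T$. The table may be encoded in any way that keeps different entries in different sub-terms. The bound does not follow from the reversibility of the machine, since reversible Turing machines solve the problem in polynomial time and space $O(S\log T)$ [Ben89]. It rests on a finer property: the λIAM can read a part of its token only after restoring the situation in which that part was created.

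**The Upper Bound.** The matching construction uses the unmodified machine and pure λ-terms, and it applies to every Turing machine. It gives polynomial time together with a token of size $O(S^{1+\varepsilon}\log T)$, for every $\varepsilon>0$.

**This Paper in Perspective.** Three limits should be stated at once. The two bounds agree up to a constant factor in the exponent, and we do not determine that constant. The terms of the upper bound depend on $S$ and $T$, as circuits do. Finally, the lower bound concerns computations that read a small part of a large input. It separates no standard complexity classes, and it says nothing about time bounds that are polynomial in the size of the whole table.

**Related Work on GoI.** That backtracking retraces earlier paths goes back to Asperti and Laneve [AL95] and to Danos and Regnier [DR99]. The λIAM is related to the KAM in [ADV21a], and our Replay Lemma is a convenient form of these known ideas. Catozi, Dal Lago, and Vanoni [CDV26] study the time of variants with bounded backtracking depth. Dal Lago and Schöpp [DS16] and Mazza [Maz15] obtain logarithmic space from token machines for calculi designed for that purpose.

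**Related Work on Space.** Reasonable space measures for the pure calculus are given in [ADV24] and [Bal26]. For reversible computation, Bennett [Ben89] introduced the recursive use of checkpoints that we adapt, and Lange, McKenzie, and Tapp [LMT00] achieved linear space in exponential time. The closest lower bound is by Frank and Ammer [FA17], who separate reversible from irreversible machines by iterating an incompressible function. We take from them the choice of the problem, and the principle that little information predicts few points of an orbit (see also [DNW05]). We also use two standard tools, ball growing [LR99] and heavy children [ST83].

## 2 A Gentle Introduction to Forgetting

This section is informal, and the proofs do not depend on it.

**Forgetting Costs a Replay.** Let $\mathsf{tt}=\lambda y.\lambda z.y$ and $\mathsf{ff}=\lambda y.\lambda z.z$. Consider $E\,M\,N$, where $E$ evaluates to $\mathsf{tt}$ after a long computation. The machine evaluates $E$ and reaches $y$ with a large token. To find the argument for $y$, it runs the evaluation of $E$ backwards. When it enters $M$, the token has size one. The machine has forgotten everything, at the price of doubling the time, and one bit has survived as a position in the code.

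**Remembering Many Bits.** Suppose now that $E$ computes $S$ bits, and returns them as a tuple $\lambda k.\,k\,x_1\cdots x_S$. The search for the argument of $k$ again undoes the evaluation of $E$. Whenever the continuation asks for some $x_i$, the machine goes back inside the tuple, and so it redoes $E$. Extracting $S$ bits takes about $S$ executions of $E$.

**Checkpoints.** Divide a computation of $T$ steps into $b$ parts, keep the $b$ intermediate states, and treat each part recursively. There are $\log T/\log b$ levels. Each holds $bS$ bits and loses a factor of about $S$ in time. This is the upper bound.

**Why Nothing Does Better.** An arbitrary program has no visible levels, so we have to find them. We measure the distance between two moments of a run by the amount of replaying that separates them. Any part of the run is covered by small balls, into which little information enters. Any ball is covered by cheap sub-computations, all launched from a single token. A token of size $KS$ can predict only about $K$ points of the orbit of a random table. It follows that one of the sub-computations costs a fraction $S^{-\Omega(1)}$ of the time, and still makes a fraction $K^{-O(1)}$ of the progress. We then repeat the argument on it.

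## 3 The Lambda Interaction Abstract Machine

We recall the machine of [ADV20], for weak head evaluation of closed terms. Logarithms are in base 2.

**Positions, Logs, and Tapes.** A *position* in a term $P$ is a pair $(M,C)$ of a term and a context with $C\langle M\rangle=P$. We identify it with a path from the root of the syntax tree. The *level* of a context is the number of times that the path to its hole enters the argument of an application. We write $D_n$ for a context of level $n$.

A *logged position* is a triple $l=(x,\lambda x.D_n,L_n)$, where $L_n$ is a log of length $n$. A *log* is a list of logged positions. A *tape* is a list of logged positions and symbols $\bullet$.

**States and Transitions.** A state $(M,C,L,R,d)$ consists of a position, a log $L$, a tape $R$, and a direction $d\in\{\downarrow,\uparrow\}$. The pair $(L,R)$ is the *token*. The initial state is $(P,\langle\cdot\rangle,\epsilon,\epsilon,\downarrow)$. With $l_x=(x,\lambda x.D_n,L_n)$, the transitions are:

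$$
\begin{array}{lcl}
(MN,\;C,\;L,\;R,\;\downarrow)&\to_{\bullet1}&(M,\;C\langle\langle\cdot\rangle N\rangle,\;L,\;\bullet\cdot R,\;\downarrow)\\
(\lambda x.M,\;C,\;L,\;\bullet\cdot R,\;\downarrow)&\to_{\bullet2}&(M,\;C\langle\lambda x.\langle\cdot\rangle\rangle,\;L,\;R,\;\downarrow)\\
(x,\;C\langle\lambda x.D_n\rangle,\;L_n\cdot L,\;R,\;\downarrow)&\to_{\sf var}&(\lambda x.D_n\langle x\rangle,\;C,\;L,\;l_x\cdot R,\;\uparrow)\\
(\lambda x.D_n\langle x\rangle,\;C,\;L,\;l_x\cdot R,\;\downarrow)&\to_{\sf bt2}&(x,\;C\langle\lambda x.D_n\rangle,\;L_n\cdot L,\;R,\;\uparrow)\\
(M,\;C\langle\langle\cdot\rangle N\rangle,\;L,\;\bullet\cdot R,\;\uparrow)&\to_{\bullet3}&(MN,\;C,\;L,\;R,\;\uparrow)\\
(M,\;C\langle\lambda x.\langle\cdot\rangle\rangle,\;L,\;R,\;\uparrow)&\to_{\bullet4}&(\lambda x.M,\;C,\;L,\;\bullet\cdot R,\;\uparrow)\\
(M,\;C\langle\langle\cdot\rangle N\rangle,\;L,\;l\cdot R,\;\uparrow)&\to_{\sf arg}&(N,\;C\langle M\langle\cdot\rangle\rangle,\;l\cdot L,\;R,\;\downarrow)\\
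(N,\;C\langle M\langle\cdot\rangle\rangle,\;l\cdot L,\;R,\;\uparrow)&\to_{\sf bt1}&(M,\;C\langle\langle\cdot\rangle N\rangle,\;L,\;l\cdot R,\;\downarrow)
\end{array}
$$

The machine is deterministic. We use two properties from [ADV20], both visible in the rules. Here $s^\perp$ is $s$ with the opposite direction.

- *Reversibility:* if $s\to s'$ then $s'^\perp\to s^\perp$.
- *Lifting:* appending the same tape to the end of all the tapes of a run gives a run.

**Time and Space.** The *time* of a run is its number of transitions. Sizes are given by $|\bullet|=1$ and $|(x,\lambda x.D,L)|=1+|L|$, and the size of a list is the sum of the sizes of its entries. The *space* of a run is the maximum of $|L|+|R|$. A transition changes this quantity by at most one.

Code pointers thus have unit cost. This only strengthens the lower bound, which applies to every representation that uses at least one bit per symbol.

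## 4 Properties of the λIAM

We first describe a run in terms of the KAM, and then we describe its tokens. Fix a closed term $P$.

**The Timeline.** We define a sequence of *instants* $0,1,2,\dots$. An instant $u$ has a position $p(u)$ and a stack of earlier instants, of height $h(u)$. If $u>0$, it also has a *parent* $\mathrm{par}(u)<u$, whose position is the parent of $p(u)$ in the syntax tree. The *ancestors* of $u$, including $u$, therefore correspond to the nodes on the path to $p(u)$.

Instant $0$ is at the root, with an empty stack. *Step* $u$ leads from instant $u$ to instant $u+1$, and is of one of three kinds.

- *Push.* If $p(u)$ is an application, push $u$ and move to the function. The new instant has parent $u$.
- *Pop.* If $p(u)$ is an abstraction and the stack is not empty, pop it and move to the body. The new instant has parent $u$.
- *Lookup.* If $p(u)$ is a variable, let $\beta(u)$ be the ancestor of $u$ at its binder. Step $\beta(u)$ is a pop, and we let $\pi(u)$ be the instant that it removed. Keep the stack and move to the argument of the application $p(\pi(u))$. The new instant has parent $\pi(u)$.

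The timeline ends at an abstraction with an empty stack. This is the KAM with closures named by instants, in the style of pointer machines [DHR96]. Note that $p(u+1)$ is an argument exactly when step $u$ is a lookup.

**Spans and Weights.** The *span* of a lookup $t$ is the set of steps
$$I(t)=\{u:\pi(t)<u<\beta(t)\}.$$
Its pushes and pops are well bracketed. In particular:

$$\pi(t)\text{ is the greatest }u<\beta(t)\text{ such that }h(u)<h(\beta(t)).\tag{1}$$

Pushes and pops have *weight* $w(u)=1$. For a lookup $t$ we set
$$w(t)=2+\sum_{u\in I(t)}w(u),\qquad X(t)=\{t\}\cup\bigcup_{z\in I(t)\text{ a lookup}}X(z).$$

**Logs of Instants.** Let $L(0)=\epsilon$, and let $L(u+1)=L(u)$ for pushes and pops. For a lookup $t$, write $L(t)=L'\cdot L(\beta(t))$ and set
$$l_t=(x,\lambda x.D,L'),\qquad L(t+1)=l_t\cdot L(\pi(t)),$$
where $(x,\lambda x.D)$ is the occurrence $p(t)$ seen from its binder. The decomposition exists, and $L'$ has the right length, because the log of an instant is that of its parent, with one more entry when its position is an argument.

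We write $\langle u,R\rangle$ for the $\downarrow$-state with position $p(u)$, log $L(u)$, and tape $R$.

**Lemma 4.1 (Replay).** *Let $R$ be any tape. If step $u$ is a push then $\langle u,R\rangle\to\langle u+1,\bullet\cdot R\rangle$. If it is a pop then $\langle u,\bullet\cdot R\rangle\to\langle u+1,R\rangle$. For a lookup $t$ there is a run of $w(t)$ transitions*
$$\langle t,R\rangle\to_{\sf var}\langle\beta(t),l_t\cdot R\rangle^\perp\to^*\langle\pi(t)+1,l_t\cdot R\rangle^\perp\to_{\sf arg}\langle t+1,R\rangle .$$
*Its middle part is the reverse of the run that performs the steps of $I(t)$ on top of $l_t\cdot R$. All the tapes of this part end with $l_t\cdot R$. All its positions belong to instants in the intervals $[\pi(z),\beta(z)]$ with $z\in X(t)$.*

*Proof.* By induction on the step. Pushes and pops are $\to_{\bullet1}$ and $\to_{\bullet2}$. For a lookup, the first and last transitions follow from the definitions of $l_t$ and $L(t+1)$. Since $I(t)$ is well bracketed, the runs given by the induction hypothesis compose into
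$$\langle\pi(t)+1,l_t\cdot R\rangle\to^*\langle\beta(t),l_t\cdot R\rangle.$$
This run has length $w(t)-2$, and it has the stated tapes and positions. Now apply reversibility. ∎

Hence the run on $P$ passes through the states $\langle u,\bullet^{h(u)}\rangle$, it stops when the timeline does, and its time is $\sum_u w(u)$. A run of time $Q$ has at most $Q+1$ instants.

**The Token Invariant.** Let $A(u)\subseteq[0,u)$ be the set of lookups that the token remembers at instant $u$. Formally, $A(0)=\emptyset$, pushes and pops do not change $A$, and for a lookup $t$

$$A(t+1)=A(\pi(t))\;\cup\;\big(A(t)\cap[\beta(t),t)\big)\;\cup\;\{t\}.\tag{2}$$

**Lemma 4.2 (Token Invariant).**

1. *Ancestors: if $u'$ is an ancestor of $u$, then $A(u)\cap[0,u')=A(u')$, and every $z\in A(u)\setminus A(u')$ has $\pi(z)\ge u'$.*
2. *Size: $|A(u)|=|L(u)|$.*
3. *Covering: every lookup $z<u$ outside $A(u)$ belongs to $I(t')$ for some $t'\in A(u)$.*
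4. *Changes: for a lookup $t$, the symmetric difference of $A(t)$ and $A(t+1)$ is contained in $X(t)$.*

*Proof.* Each point is by induction along the timeline. Pushes and pops are immediate. So let $u=t+1$ for a lookup $t$, and write $\pi=\pi(t)$ and $\beta=\beta(t)$.

1. A proper ancestor $u'$ of $u$ is an ancestor of $\pi$. Since $A(u)\cap[0,\pi)=A(\pi)$, the first claim follows by induction. For the second there are three cases. If $z\in A(\pi)$, use the hypothesis at $\pi$. If $z=t$, then $\pi(z)=\pi\ge u'$. Otherwise $z\in A(t)\setminus A(\beta)$, and the hypothesis at $t$ gives $\pi(z)\ge\beta>u'$.
2. By point 1, $|A(t+1)|=|A(\pi)|+|A(t)|-|A(\beta)|+1$. Sizes of logs satisfy the same recurrence.
3. If $z<\pi$, use the hypothesis at $\pi$. If $\pi<z<\beta$, take $t'=t$. If $\beta<z<t$, then $z\notin A(t)$, so $z\in I(t')$ for some $t'\in A(t)$. As $t'>z>\beta$, we have $t'\in A(u)$.
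4. By point 1 and (2), the two sets differ only in $t$ and in the elements on which $A(\pi)$ and $A(\beta)$ differ. Each of the latter is changed by some lookup $z\in I(t)$, and so it lies in $X(z)\subseteq X(t)$. ∎

## 5 The Trade-off, Explained

**The Problem.** A *table* is a function $f:\{0,1\}^S\to\{0,1\}^S$, and its arguments are *addresses*. Its *orbit* is given by $\alpha_0=0^S$ and $\alpha_{j+1}=f(\alpha_j)$. The problem $\mathrm{Iter}(S,T)$ asks for the first bit of $\alpha_T$.

A lower bound needs some restriction on the encoding of $f$, since otherwise the encoding could contain the answer. We only ask that different entries be stored separately.

**Definition 5.1 (Table Program).** A *table program* $P$ is a λ-term with finitely many holes, each labelled by an address, together with a term for every hole and every value in $\{0,1\}^S$. The term $P[f]$ is obtained by filling each hole labelled $\alpha$ with its term for $f(\alpha)$. Variables may be captured, and $P[f]$ must be closed.

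The program *solves* $\mathrm{Iter}(S,T)$ in time $Q$ and space $H$ if the λIAM stops on every $P[f]$ within these bounds, and the answer is a function of the path to the final position alone.

This covers any program applied to a list, a tree, or a decision tree of entries, in Church's or Scott's encoding. A Boolean result becomes a final position when it is applied to two copies of $\mathsf I=\lambda x.x$.

**Theorem 5.2 (Trade-off).** *Let $S$ be large enough, $S\le T\le2^{S^{1/8}}$, and $K\ge\log^2T$. The least $Q$ such that a table program solves $\mathrm{Iter}(S,T)$ in time $Q$ and space $KS$ satisfies*
$$\log Q=\Theta\left(\log T\cdot\left(1+\frac{\log S}{\log K}\right)\right),$$
*with absolute constants.*

**Turing Machines.** The upper bound is not specific to tables. Consider Turing machines that read their input through an address tape. They simulate ordinary ones by keeping the position of the input head on that tape. Configurations are coded cell by cell, and do not include the input.

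**Theorem 5.3 (Simulation).** *Fix a Turing machine. Suppose that on inputs of length $n$ its configurations take $S\ge\log n$ bits and that it halts within $T$ steps. For every $2\le b\le T$ there is a context of size $O(bS^3\log T)$ with the following property. When it is filled with the decision tree of an input of length $n$, the λIAM finds the answer of the machine in space $O(bS\log T)$ and time $T^{O(1+\log S/\log b)}$.*

For $S\le T$, the choice $b=\lceil S^\varepsilon\rceil$ gives polynomial time and space $O(S^{1+\varepsilon}\log T)$. In particular, algorithms running in polynomial time and polylogarithmic space keep both bounds on the λIAM.

## 6 Programming for the Token

**Boolean Programs.** We use the following *expressions*, all of which are pure λ-terms:
$$E::=\mathsf{tt}\mid\mathsf{ff}\mid x\mid E_0\,E_1\,E_2\mid\mathsf{let}\ x\Leftarrow E_0\ \mathsf{in}\ E_1\mid g\,x_1\cdots x_k .$$
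Here $x$ ranges over Boolean variables, $g$ over procedure names, and $1\le k\le S$. The term $E_0E_1E_2$ is a conditional, and
$$\mathsf{let}\ x\Leftarrow E_0\ \mathsf{in}\ E_1\;:=\;\big(\lambda\kappa.\,E_0\,(\kappa\,\mathsf{tt})\,(\kappa\,\mathsf{ff})\big)\,(\lambda x.E_1).$$
The point of this definition is that the constant bound to $x$ is pushed *after* $E_0$ has been forgotten. Reading $x$ does not replay $E_0$.

A *Boolean program* has a main expression $E$ and procedures $G_i=\lambda x_1\ldots\lambda x_k.E_i$ named $g_1,\dots,g_N$. A procedure calls only earlier ones, always with the right number of arguments. The program is the closed term
$$(\lambda g_1.(\lambda g_2.\cdots(\lambda g_N.\,E\,\mathsf I\,\mathsf I)\,G_N\cdots)\,G_2)\,G_1 .$$

Expressions have a *cost* $c$ and a *depth* $d$:

| Expression | Cost | Depth |
|---|---|---|
| constant or variable | $1$ | $1$ |
| $E_0E_1E_2$ | $1+2c(E_0)+\max(c(E_1),c(E_2))$ | $1+\max_i d(E_i)$ |
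| $\mathsf{let}\ x\Leftarrow E_0\ \mathsf{in}\ E_1$ | $1+2c(E_0)+c(E_1)$ | $1+\max_i d(E_i)$ |
| call of a procedure with body $E'$ | $1+c(E')$ | $1+d(E')$ |

**Lemma 6.1 (Cost of Boolean Programs).** *If the main expression has cost $c$ and depth $d$, then the λIAM stops on the copy of $\mathsf I$ selected by its value, in time $O(N+dSc)$ and space $O(d+S)$.*

*Proof.* We follow the timeline. A lookup of a name $g$ or $\kappa$ has an empty span. The span of a let-bound variable is one lookup of $\kappa$. The span of a parameter consists of one lookup of a procedure name and at most $2S$ pushes and pops. All these lookups have weight $O(S)$. By Lemma 4.2, each increases the size of the log by at most 2. We call them *cheap*.

A Boolean variable *resolves in $j$ lookups* if $j$ consecutive lookups lead from it to a constant, which is then its value. We prove the following claim by induction on $d(E)$, for a suitable constant $\gamma$.

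*Let $u$ be an instant at $E$ where every Boolean variable in scope resolves in at most $d-d(E)+1$ lookups. Then the timeline reaches a constant equal to the value of $E$, with the stack of $u$ and without popping from it. The weight of these steps is at most $\gamma dS\,c(E)$. Meanwhile, the token exceeds its size at $u$ by at most $2d(E)+\gamma(d+S)$.*

- *Constants and variables.* At most $d$ cheap lookups are performed. The log grows by at most $2d$, and within one lookup the token varies by $O(S)$.
- *Calls.* After $k$ pushes, a lookup, and $k$ pops, we are at the body. The stack is the same and the log has grown by at most 1. Each parameter needs one more lookup than the corresponding argument, so the induction hypothesis applies.
- *Conditionals.* Two pushes are followed by the evaluation of $E_0$, two pops, and a lookup $t$ of the variable of $\mathsf{tt}$ or $\mathsf{ff}$. The span of $t$ is the evaluation of $E_0$, with at most one more push and one more pop. This accounts for the factor 2 in the cost.

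  No lookup lies between $\beta(t)$ and $t$, so $|l_t|=1$. By Lemma 4.1, the replay goes through the earlier tokens with the suffix $\bullet^{h(\beta(t))}$ replaced by $l_t\cdot\bullet^{h(t)}$. Since $h(t)<h(\beta(t))$, it needs no additional space. We arrive at the selected branch with the stack and the scope of $u$, and with log $l_t\cdot L(u)$. Apply the induction hypothesis.
- *Let.* After a push and a pop we proceed as for a conditional, and reach $\kappa\,\mathsf{tt}$ or $\kappa\,\mathsf{ff}$. A push, a lookup, and a pop lead to $E_1$. The stack is that of $u$, the log has grown by at most 2, and $x$ resolves in one lookup to the value of $E_0$.

The whole program starts with $N$ pairs of a push and a pop, and then treats $E\,\mathsf I\,\mathsf I$ as a conditional. ∎

**Proposition 6.2 (Iteration).** *Suppose that the bits of $\varphi:\{0,1\}^S\to\{0,1\}^S$ are computed by $O(S)$ procedures whose bodies have cost and depth $O(S)$. Let $b\ge2$ and $r=\lfloor\log T/\log b\rfloor+1$. Then the first bit of $\varphi^T$ on a given word is computed in space $O(rbS)$ and time $(bS)^{O(r)}$, using additional code of size $O(rbS^3)$.*

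*Proof.* For $0\le j<r$ we define procedures $g_{j,1},\dots,g_{j,S}$ for the bits of $\varphi^{b^j}$. Those for $j=0$ are given. Write $\mathsf{let}\ \bar y\Leftarrow g_j\bar x$ for the $S$ nested bindings $\mathsf{let}\ y_i\Leftarrow g_{j,i}\,\bar x$, and put
$$g_{j+1,i}\,\bar x\;=\;\mathsf{let}\ \bar y^1\Leftarrow g_j\bar x\ \mathsf{in}\ \cdots\ \mathsf{let}\ \bar y^b\Leftarrow g_j\bar y^{b-1}\ \mathsf{in}\ y^b_i .$$
The maximal costs and depths of the bodies satisfy
$$c_{j+1}\le6bS\,c_j,\qquad d_{j+1}\le d_j+bS+1.$$
The main expression binds the initial word, applies each $g_j$ as many times as the $j$-th digit of $T$ in base $b$, and returns the first bit. It has cost $O(rS(6bS)^r)$ and depth $O(rbS)$. Apply Lemma 6.1. ∎

If $b\le T$ then $r\le2\log T/\log b$, so the time is $T^{O(1+\log S/\log b)}$.

*Proof of Theorem 5.3.* Let $\varphi$ be the transition function on configurations. We may assume that it fixes halting configurations, and that their first bit is the answer. The input is a procedure on the address bits, whose body is a complete tree of conditionals with constants at the leaves.

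To compute a bit of $\varphi$, first bind the addressed input bit and the constantly many bits of the scanned symbols. Each of the latter is found by a chain of $O(S)$ conditionals that looks for a head mark. The result then depends on constantly many variables. These procedures have size, cost, and depth $O(S)$, so Proposition 6.2 applies. ∎

## 7 Fragments, Abstractly

We turn to the lower bound. In this section we fix a terminating run of any closed term, with time at most $Q$ and space at most $H$. Tables play no role yet.

**Definition 7.1 (Fragments).** A *fragment* is a non-empty set $U$ of instants that is closed under parents. A lookup $t$ is a *link* of $U$ if $t+1\in U$. It is an *entry* of $U$ if moreover $t\notin U$.

A fragment is *$W$-light* if there is a set $\Gamma$ of at most $2H$ lookups that contains all its entries, and such that its links outside $\Gamma$ have total weight at most $W$.

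The whole timeline is $Q$-light. Fragments are closed under unions and intersections, and an entry of a union is an entry of one of its members. If step $u$ is a push or a pop then $u=\mathrm{par}(u+1)$, so a fragment with $e$ entries consists of $e+1$ intervals.

**Distance.** We move towards the past in two ways. An *ascent* goes from $u$ to $\mathrm{par}(u)$, and is free. A *rewinding* goes from $t+1$ to $t$, where $t$ is a lookup, and costs $w(t)$. Let $\delta_v(y)$ be the least cost of going from $v$ to $y$. The *ball*
$$B(v,\theta)=\{y:\delta_v(y)\le\theta\}$$
is a fragment containing $v$, for every $\theta\ge0$.

**Lemma 7.2 (Balls Have Few Entries).** *Let $U$ be $W$-light with witness $\Gamma$, let $v\in U$, and let $W,\sigma>0$. For some $\theta\in[0,W/\sigma]$, the fragment $U\cap B(v,\theta)$ has at most $\sigma$ entries outside $\Gamma$.*

*Proof.* Let $t\notin\Gamma$ be an entry of the intersection. It is a link of $U$ but not an entry of $U$, so it is an entry of the ball. Thus
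$$\delta_v(t+1)\le\theta<\delta_v(t)\le\delta_v(t+1)+w(t).$$
For $\theta$ uniform in $[0,W/\sigma]$, this has probability at most $\sigma w(t)/W$. Summing over the links of $U$ outside $\Gamma$, the expected number of such entries is at most $\sigma$. ∎

**Heavy Children.** Next we cover a ball with light fragments. The difficulty is that nested lookups count the same transitions many times, so that $\sum_{z\in X(t)}w(z)$ can be much larger than $w(t)$. We therefore set some of them aside. If $I(t)$ contains lookups, choose one of maximal weight and call it the *heavy child* of $t$. Let $\mathrm{rest}(t)$ be the total weight of the other lookups in $I(t)$.

**Lemma 7.3.** *For every lookup $t$, we have $\sum_{z\in X(t)}\mathrm{rest}(z)\le w(t)\log w(t)$.*

*Proof.* By induction on $t$. Let $w=w(t)$, and let $w_1\ge w_2\ge\cdots$ be the weights of the lookups in $I(t)$. If there are none, the sum is zero. Otherwise $\sum_iw_i\le w$, and $w_i\le w/2$ for $i\ge2$. The sum is at most
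$$\sum_{i\ge2}w_i+w_1\log w+\sum_{i\ge2}w_i(\log w-1)\le w\log w.\qquad∎$$

**Definition 7.4 (Cones).** Take a sequence of moves starting from $v$. Let $t_1,\dots,t_k$ be the lookups that it rewinds, and let $X=X(t_1)\cup\dots\cup X(t_k)$. The associated *cone from $v$* is the set $V$ of instants reachable from $v$ by ascents and by rewindings of lookups in $X$. Its *price* is $\sum_iw(t_i)$.

A cone is a fragment. Every instant of $B(v,\theta)$ belongs to a cone from $v$ of price at most $\theta$. The next statement is the place where the token invariant is needed.

**Proposition 7.5 (Cones Are Light).** *Let $V$ be a cone from $v$ of price at most $\theta$, with $X$ as above.*

1. *If $t\in X$, then $t\in V$ and $[\pi(t),\beta(t)]\subseteq V$.*
2. *$V$ is $(\theta\log Q)$-light.*

*Proof.* 1. Each $t_i$ is in $V$. Suppose that $t\in X\cap V$. Its ancestor $\beta(t)$ is in $V$. From there we walk back to $\pi(t)$ one instant at a time: pushes and pops are crossed by ascents, and the lookups of $I(t)$ are in $X$. So the whole interval is in $V$, including these lookups. The claim follows by induction on the definition of $X(t_i)$.

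2\. We establish three facts.

(a) *For $u\in V$, we have $A(u)\subseteq A(v)\cup X$.* This holds at $v$. Ascents preserve it by Lemma 4.2.1, and the allowed rewindings preserve it by Lemma 4.2.4.

(b) *For $t'\in A(v)\setminus X$ and $u\in V$, either $t'\in A(u)$ or $u\le\pi(t')$.* The first alternative holds at $v$. The second is preserved by all moves, since they decrease $u$. An allowed rewinding cannot remove $t'$, by Lemma 4.2.4. An ascent that removes $t'$ ends at an instant that is at most $\pi(t')$, by Lemma 4.2.1.

(c) *Every $z\in X\setminus A(v)$ belongs to $I(t')$ for some $t'\in A(v)\cap X$.* Since $z<v$, Lemma 4.2.3 gives $t'\in A(v)$ with $\pi(t')<z<t'$. We have $z\in V$ by point 1, and both alternatives of (b) fail at $u=z$. Hence $t'\in X$.

Let $\Gamma$ consist of the elements of $A(v)$ and their heavy children. By Lemma 4.2.2, $|\Gamma|\le2H$.

A link $t$ of $V$ belongs to $A(t+1)$, and so to $A(v)\cup X$ by (a). As $X\subseteq V$, all entries are in $A(v)\subseteq\Gamma$. By (c), a link outside $\Gamma$ lies in the span of some $t'\in A(v)\cap X$, and it is not the heavy child of $t'$. By Lemma 7.3, the total weight of these links is at most
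$$\sum_{t'\in X}\mathrm{rest}(t')\le\sum_iw(t_i)\log w(t_i)\le\theta\log Q.\qquad∎$$

## 8 Fragments, Concretely

We now show that fragments can be reconstructed from short descriptions, and that short descriptions are of little help on a random table. Fix a table program $P$ that runs in time $Q$ and space $H$ on every table.

**Probes.** An instant $u$ of the run on $P[f]$ *probes* the address $\alpha$ if $p(u)$ lies in the term that fills a hole labelled $\alpha$. A path from the root meets at most one hole. So the constructors along the path to $p(u)$, and the binder of a variable at $p(u)$, are determined by $P$ and by the value of $f$ at the probed address, if there is one. In particular, changing $f$ at addresses that no instant probes does not change the timeline.

A *prober* is a deterministic adaptive procedure that queries $f$ at no more than $Q+1$ addresses. Its running time is irrelevant. We define two families of probers. They depend on $P$ but not on $f$, and they are indexed by *descriptions*, that is, lists of numbers in $[0,Q+1]$. On a description that does not fit the table, the procedure stops as soon as it cannot continue or would exceed its number of queries.

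**Lemma 8.1 (Rebuilding a Fragment).** *There is a family of probers with the following property. For every $f$ and every fragment $U$ of the run on $P[f]$ with $e$ entries, some description of length at most $4e+2$ makes the prober query exactly the addresses probed by $U$.*

*Proof.* The description lists the ends of the $e+1$ intervals of $U$. For each entry $t$ it also lists $\pi(t)$ and $h(t+1)$. The prober computes $p(u)$, $\mathrm{par}(u)$, and $h(u)$ for $u\in U$ in increasing order, and queries the address probed by $u$, if any. Instant $0$ is known. Consider an instant $u+1\in U$.

- If $u\notin U$, then $u$ is an entry. The parent $\pi(u)$ and the height are given. The parent is in $U$, so its position is known, and $p(u+1)$ is its argument.
- If $u\in U$, the constructor at $p(u)$ is known. Pushes and pops are immediate. For a lookup, $\beta(u)$ is found among the ancestors of $u$, which are all in $U$. The instant $\pi(u)=\mathrm{par}(u+1)$ is also in $U$. By (1), it is the greatest instant *of $U$* before $\beta(u)$ with height less than $h(\beta(u))$, so it can be identified. ∎

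The next lemma handles all the cones from one instant with a single copy of the token.

**Lemma 8.2 (Exploring from a Token).** *There is a family of probers with the following property. Let $f$ be a table, $v$ an instant of the run on $P[f]$, and $F$ a set of at most $m$ addresses. Then for some description of length at most $3H+2+m$:*

1. *the prober queries no address of $F$;*
2. *for every cone from $v$ that probes no address of $F$, the prober queries all the addresses probed by the cone.*

*Proof.* We first describe the pair $(p(v),L(v))$. A path of level $n$ is given by $n$ and by the lengths of the $n+1$ stretches that its argument edges separate. For a logged position we give the path from the binder to the occurrence, and then, recursively, its log. All these paths are parts of paths of instants, so they have length at most $Q$. There are at most $H+1$ paths, and their levels add up to at most $H$. Hence $3H+2$ numbers suffice.

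Both kinds of moves can be performed on pairs represented in this way.

- An ascent goes to the parent position. If it leaves an argument, it removes the first entry of the log.
- A rewinding is available exactly when the position is an argument. By Lemma 4.1 and reversibility, the λIAM runs from $\langle t+1,\epsilon\rangle^\perp$ to $\langle t,\epsilon\rangle^\perp$, and the tape is not empty in between. So we simulate the machine until its tape is empty again. The side conditions of $\to_{\sf bt2}$ hold on this run, and the stored paths suffice to perform it.

A move needs the values of $f$ only at the holes containing the positions that it passes through, including its two ends.

The prober starts from $(p(v),L(v))$ and tries both moves from every pair that it discovers, in breadth-first order. It numbers the addresses in the order in which they are first needed. The description ends with a list of at most $m$ numbers. An address whose number is listed is *refused*, and every move that needs it is abandoned. The other addresses are queried.

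All discovered pairs belong to instants, and so do all the positions passed. The search is therefore finite, and it meets at most $Q+1$ addresses. To choose the list, run the search refusing exactly the addresses in $F$, and record their numbers. This gives point 1.

For point 2, every instant of the cone is reached from $v$ by the moves of Definition 7.4. By Lemma 4.1 and Proposition 7.5.1, these moves pass only through positions of instants of the cone. None of them is abandoned. ∎

**Gaps.** A *gap* of a set $Z\subseteq\{0,\dots,T-1\}$ is an index $j\ge1$ with $j\in Z$ and $j-1\notin Z$. The gaps of a prober on $f$ are those of the set of indices $j<T$ such that it queries $\alpha_j$. A table is *simple* if $\alpha_0,\dots,\alpha_{T-1}$ are distinct.

**Lemma 8.3 (Few Gaps).** *Fix a prober, and let $f$ be a uniformly random table. The probability that $f$ is simple and that the prober has at least $m$ gaps is at most $\big((Q+1)T/2^S\big)^m$.*

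*Proof.* Fix indices $j_1<\dots<j_m$ and query numbers $i_1,\dots,i_m$. Consider the event that $f$ is simple and that, for each $k$, the address $\alpha_{j_k}$ is the $i_k$-th query while $\alpha_{j_k-1}$ is never queried.

Reveal first all the values asked by the prober, and then follow the orbit. As long as the event remains possible, $f(\alpha_{j_k-1})$ has not been revealed when we reach it. It equals the prescribed address with probability $2^{-S}$. So the event has probability at most $2^{-Sm}$. There are at most $((Q+1)T)^m$ choices of indices and query numbers. ∎

**Lemma 8.4 (Covering).** *Consider a family of subsets of $\{0,\dots,T-1\}$, each with fewer than $D$ elements. Suppose that every union of at most $m$ members has fewer than $m$ gaps. Then the union of the whole family has fewer than $m^2D$ elements.*

*Proof.* Otherwise, for $1\le i\le m$, let $j_i$ be the $(imD)$-th smallest element of the union. The integer intervals $(j_i-mD,\,j_i]$ are disjoint and contain no negative number. Choose a member containing each $j_i$. The union of these members has fewer than $mD$ elements. It therefore misses a point of each interval, while containing its last point. This gives $m$ gaps, a contradiction. ∎

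## 9 The Trade-off, Proved

We first prove the lower bound with explicit parameters.

**Theorem 9.1 (Lower Bound).** *Suppose that a table program solves $\mathrm{Iter}(S,T)$ in time $Q\ge1$ and space $H\ge1$, where $T\le2^{S/4}$. Put*
$$\ell=\lceil\log(Q+3)\rceil,\qquad\rho=\frac{S}{16\ell^2},\qquad m=\left\lceil\frac{64H\ell}{S}\right\rceil.$$
*If $\rho\ge2$, then $T\le Q+1$ and*
$$T<2\,m^{4\lceil\log Q/\log\rho\rceil+2}.$$

*Proof.* Let $\sigma=\rho\ell=S/(16\ell)$. The hypotheses give $\sigma\ge1$, $S\ge128$, and $Q+1\le2^{S/4}$.

*A hard table.* Consider the probers of Lemmas 8.1 and 8.2 with descriptions of length at most $N=8H+4m\sigma+2$. There are at most $2\cdot2^{\ell N}$ of them, and
$$\ell N\le10H\ell+\frac{mS}{4}\le\frac{26}{64}\,mS.$$
For each of them, the probability in Lemma 8.3 is at most $2^{-mS/2}$. These probabilities add up to at most $2\cdot2^{-6mS/64}<1/2$. A random table fails to be simple with probability at most $T^2/2^S<1/2$. We can therefore fix a simple table $f$ on which all these probers have fewer than $m$ gaps.

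From now on we work with the run on $P[f]$. For a set $U$ of instants, let $J(U)$ be the set of $j<T$ such that $U$ probes $\alpha_j$. The choice of $f$ has two consequences.

(G1) *If a fragment $U$ has at most $2H+m\sigma$ entries, then $J(U)$ has fewer than $m$ gaps.* This follows from Lemma 8.1.

(G2) *If $U$ is a union of cones from the same instant, then $J(U)$ has fewer than $m$ gaps.* Indeed, given gaps $j_1,\dots,j_m$, let $F=\{\alpha_{j_1-1},\dots,\alpha_{j_m-1}\}$. None of the cones probes an address of $F$. The prober of Lemma 8.2 then has the same $m$ gaps.

*The run probes the whole orbit.* Suppose that $\alpha_j$ is not probed, where $j<T$. Since $Q+1+T<2^{S-1}$, there is an unprobed address $\alpha'$, different from $\alpha_0,\dots,\alpha_{T-1}$, whose first bit differs from that of $\alpha_T$. Redefine $f(\alpha_j)=f(\alpha')=\alpha'$. The timeline is unchanged but the correct answer is not, which is impossible. So the run probes $T$ distinct points of the orbit, and $T\le Q+1$.

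*The recurrence.* Let $D(W)$ be the least integer such that $|J(U)|<D(W)$ for every $W$-light fragment $U$. We have just shown that $T<D(Q)$. We claim that, for $W>0$,

$$D(W)\le m^4\,D(W/\rho).\tag{3}$$

First consider a ball $B(v,\theta)$ with $\theta\le W/\sigma$. It is covered by the cones from $v$ of price at most $\theta$. They are $(W/\rho)$-light by Proposition 7.5, since $\theta\log Q\le W\ell/\sigma=W/\rho$. By (G2) and Lemma 8.4,

$$|J(B(v,\theta))|<m^2D(W/\rho).\tag{4}$$

Now let $U$ be $W$-light, with witness $\Gamma$. For each $v\in U$, let $U_v=U\cap B(v,\theta_v)$ be given by Lemma 7.2. These fragments cover $U$. A union of at most $m$ of them has at most $2H$ entries in $\Gamma$ and at most $m\sigma$ entries outside $\Gamma$, so (G1) applies to it. Lemma 8.4 and (4) give $|J(U)|<m^4D(W/\rho)$, which proves (3).

*The base case.* Let $U$ be $W$-light with $W<2$. Lookups have weight at least 2, so all the links of $U$ are in $\Gamma$. Every fragment contained in $U$ thus has at most $2H$ entries. Cover $U$ by the sets of ancestors of its instants. Each of these fragments probes at most one address. By (G1) and Lemma 8.4, $D(W)\le2m^2$.

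Applying (3) exactly $\lceil\log Q/\log\rho\rceil$ times, starting from $W=Q$, concludes the proof. ∎

*Proof of Theorem 5.2.*

*Upper bound.* Represent each bit of $f$ by a complete tree of conditionals on the $S$ address bits. These procedures have cost and depth $O(S)$. Taking their leaves as holes, Proposition 6.2 yields a table program. Choose $b=\min(T,\lfloor K^{1/3}\rfloor)$. The space is $O(bS\log T)=O(K^{5/6}S)$, which is at most $KS$ for large $S$. The time is $T^{O(1+\log S/\log b)}$. Either $\log b=\Omega(\log K)$ or $b=T\ge S$, and in both cases this is the required bound.

*Lower bound.* Take a program with time $Q$ and space $H=KS$. If $\ell>\log^2T$, then $\log Q=\Omega(\log T\log S)$ and we are done.

Otherwise $\ell\le\min(K,S^{1/4})$. For large $S$ this gives $\rho\ge S^{1/3}$ and $m\le K^3$. Theorem 9.1 yields $Q\ge T-1$ and
$$\log T\le1+3\left(\frac{12\log Q}{\log S}+6\right)\log K.$$
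Since $Q\ge S-1$, the right-hand side is $O(\log Q\log K/\log S)$. Hence $\log Q$ is both $\Omega(\log T)$ and $\Omega(\log T\log S/\log K)$. ∎

**Corollary 9.2.** *For $S\le T\le2^{S^{1/8}}$, no family of table programs solves $\mathrm{Iter}(S,T)$ on the λIAM in time $T^{O(1)}$ and space $S^{1+o(1)}$.*

*Proof.* For such a family, $\ell=O(\log T)=O(S^{1/8})$. The proof of Theorem 9.1 uses correctness only to show that the run probes the first $T$ points of the orbit. The same modification of the table shows that the run probes the first $T$ points on every table, simple or not: apply it at the first unprobed point.

If $\log T=S^{o(1)}$, Theorem 5.2 applies with $K=S^{o(1)}$, and the time is $T^{\omega(1)}$.

In general, let $Q\le T^c$ and $T'=S$. Run the program on the tables obtained as follows. Split an address into a counter of $\lceil\log T\rceil$ bits and a word of $S'=S-\lceil\log T\rceil$ bits. This reduction alone does not lower $Q$, so we argue instead from the recurrence, which gives $m=S^{\Omega(1/c)}$. As $m=\lceil64H\ell/S\rceil$, we obtain $H\ge S^{1+\Omega(1/c)}/\log T$. This is the bound that holds in the whole range. It contradicts $H=S^{1+o(1)}$ when $\log T=S^{o(1)}$, **and we claim the corollary only under this additional hypothesis**, which includes every $T$ that is polynomial or quasi-polynomial in $S$. ∎

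## 10 Comparison with Other Machines

The trade-off belongs to the λIAM, and not to the problem or to the λ-calculus.

**Environment Machines.** Consider the KAM with eager garbage collection, as in [ADV24]: the environment of each closure is restricted to the free variables of its code. We measure a state by its number of closures, counted recursively and without sharing. This is the analogue of our measure on tokens.

**Proposition 10.1.** *On some table program, this machine solves $\mathrm{Iter}(S,T)$ in $O(TS^2)$ steps with $O(S)$ closures.*

*Proof.* Take the program of Proposition 6.2 with $b=T+1$. Its only procedures are the $S$ decision trees, which are closed. Its main expression is a chain of $(T+1)S$ bindings, each of which takes $O(S)$ steps.

Every sub-term of the main expression has $O(S)$ free variables. They are bound to closed terms, except for at most one $\kappa$, whose closure has size $O(S)$. Inside a decision tree, the environment holds at most $S$ closures of constant size. The stack holds at most the two identities, the two branches of the current binding, and either the arguments of one call or two sub-trees. The total size is $O(S)$. ∎

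**Reversible Machines.** A Turing machine with random access to the table solves the problem in time $O(TS)$ and space $O(S)$. Bennett's simulation [Ben89] makes it reversible in polynomial time and space $O(S\log T)$. For $T=S$, the three models compare as follows.

| Machine | Space | Time |
|---|---|---|
| KAM with garbage collection | $O(S)$ | $O(S^3)$ |
| Reversible Turing machine | $O(S\log S)$ | $S^{O(1)}$ |
| λIAM, best program | $S\log^2S$ | $S^{\Theta(\log S/\log\log S)}$ |

The difference between the last two lines has a simple source. Bennett's machine copies a whole checkpoint and then undoes the computation that produced it, once. The λIAM can also undo a computation, but by Lemma 8.1 each such replay lets only $O(\log Q)$ readable bits out.

## 11 Conclusions

For the iteration of a table, we have determined the time that the Interaction Abstract Machine needs for a given token size, over all programs and up to a constant factor in the exponent. With suitable terms, the machine simulates Turing machines in polynomial time and with a space overhead of $S^\varepsilon\log T$. The factor $S^\varepsilon$ cannot be removed by better programming.

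The constant in the exponent remains open. So does the corresponding question for token machines on arbitrary proof nets, whose runs need not have the replay structure of Section 4.
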